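\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Traces arising from translations of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\suppc}{\operatorname{supp}^c}
\newcommand{\Et}{E_{\mathrm{tight}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{mycomment}{Comment}

\begin{document}

\begin{abstract}
We give a short proof of the Crytser--Nagy parametrization of the tracial
states on a graph $C^*$-algebra by graph traces tagged with measures on the
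circle. Vertices are represented by subintervals of $[0,1)$ and edges by
weighted translations, and the trace is the integral of the diagonal. Beyond
elementary $C^*$-algebra and measure theory, the proof uses only the
Cuntz--Krieger relations, and it applies to every countable graph. We also show
that the original formulation, in terms of the minimal tightening, needs a
correction for certain graphs with infinite receivers, and we determine exactly
which graphs these are.
\end{abstract}

\maketitle

\section*{Introduction}

A state $\tau$ on a $C^*$-algebra $A$ is \emph{tracial} when
$\tau(ab)=\tau(ba)$ for all $a,b\in A$; such states form a convex set $T(A)$.
The main result of Crytser and Nagy \cite[Section 4]{CN} describes $T(C^*(E))$,
for a countable directed graph $E$, by two kinds of data: a \emph{graph trace},
which weights the vertices, and a \emph{tag}, which attaches a probability
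measure on $\T$ to each cycle of positive weight. Our purpose is to prove this
directly from the defining relations of $C^*(E)$.

Section 1 extracts the data from a tracial state and shows that they determine
it. The computation involved is a familiar one; in the algebraic setting it
appears in the work of Mesyan and Va\v{s} \cite[Section 4]{MV}.

Section 2 shows that all data occur, which completes the proof
(Theorem~\ref{main}). In \cite{CN} this step requires an inductive proof of
positivity on the diagonal subalgebra, a modification of the resulting measure
on the spectrum of the abelian core, and an invariance theorem for the
conditional expectation onto that core. An extension theorem for pure states is
then used to show that no trace has been missed. Another route realizes
$C^*(E)$ as a groupoid algebra, builds an invariant measure on the boundary
path space, and applies Neshveyev's theorem \cite{Nesh}, which rests on
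Renault's disintegration theorem. For that circle of ideas, developed for the
larger class of topological graphs, see Schafhauser \cite{Schaf} and
Christensen \cite{Chr}. We need none of these tools. A graph trace tells us how
to fit intervals inside one another by translations. A translation has no fixed
points unless it is the identity, and a cycle, which carries a bounded interval
into itself, must translate by zero. So Lebesgue measure supplies the trace,
and the tag is just a multiplication operator.

The ingredients of this construction have precedents. Representations of graph
algebras by maps between intervals are the \emph{branching systems} of
Gon\c{c}alves and Royer \cite{GR}; see \cite{GLR} for their behavior along
cycles, and \cite{CGMP} for versions with counting measure. Integrating the
diagonal is the usual way to obtain a trace from a measure-preserving
equivalence relation \cite{FM}. The contribution here is to choose the lengths
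and weights so that these two devices produce every tracial state.

Section 3 translates the result into the language of \cite{CN}, where the data
are placed on a subgraph $\Et$, the minimal tightening. In the arXiv text of
\cite{CN}, to which we refer throughout, that formulation is asserted for all
graphs. In this generality it is false (Example~\ref{counter}).
Theorem~\ref{tight} gives a corrected form valid for all graphs, and proves the
original form for every graph for which it is true, including all row-finite
graphs and all tight graphs. We finish by deducing the criterion of \cite{CN}
for all tracial states to be gauge invariant, which needs no correction.

\section{Graph traces and tags}

We use the conventions of \cite{Raeburn} and \cite{CN}. A \emph{graph}
$E=(E^0,E^1,r,s)$ has countably many vertices and edges. A vertex $v$ is
\emph{regular} if $0<|r^{-1}(v)|<\infty$, and \emph{singular} otherwise. A
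\emph{path} is a vertex, or a word $\lambda=e_1\dots e_n$ of edges with
$s(e_k)=r(e_{k+1})$; we put $|\lambda|=n$, $r(\lambda)=r(e_1)$ and
$s(\lambda)=s(e_n)$. If $n\geq1$ and $r(\lambda)=s(\lambda)=v$, then $\lambda$
is a \emph{cycle based at $v$}. It is \emph{simple} if the vertices $s(e_k)$
are distinct.

The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$ and
partial isometries $s_e$ with mutually orthogonal ranges, subject to
\begin{equation}\label{CK}
s_e^*s_e=p_{s(e)},\qquad s_es_e^*\leq p_{r(e)},\qquad
p_v=\sum_{r(e)=v}s_es_e^*\quad\text{for regular }v.
\end{equation}
Write $s_\lambda=s_{e_1}\cdots s_{e_n}$ and $s_v=p_v$. The relations give
\begin{equation}\label{product}
s_\beta^*s_\alpha=
\begin{cases}
s_\lambda,&\text{if }\alpha=\beta\lambda,\\
s_\lambda^*,&\text{if }\beta=\alpha\lambda,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
In the last case $\alpha$ and $\beta$ are called \emph{incomparable}. It
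follows that the monomials $s_\alpha s_\beta^*$ with $s(\alpha)=s(\beta)$ span
a dense subspace of $C^*(E)$, and that the finite sums of distinct $p_v$ form
an approximate unit.

\begin{definition}
The \emph{defect} of a function $g:E^0\to[0,\infty)$ at a vertex $v$ is
\[
d_g(v)=g(v)-\sum_{r(e)=v}g(s(e)).
\]
We call $g$ a \emph{graph trace} (cf.\ \cite{Tom1}) if $d_g\geq0$ everywhere
and $d_g=0$ at regular vertices. The set of graph traces with $\sum_vg(v)=1$ is
denoted by $T_1(E)$. The \emph{cyclic support} $\suppc g$ consists of the
vertices $v$ that lie on a cycle and have $g(v)>0$.
\end{definition}

\begin{notation}
For each vertex $v$ lying on a cycle, fix a shortest cycle $\nu_v$ based at
$v$. It is simple, since a repeated vertex would allow us to shorten it.
\end{notation}

\begin{lemma}[{compare \cite[Lemma 3.3]{PR}}]\label{cycles}
Let $g$ be a graph trace.
\begin{itemize}
\item[(i)] Every path $\lambda$ satisfies $g(r(\lambda))\geq g(s(\lambda))$.
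Hence $g$ is constant along each cycle.
\item[(ii)] If $e$ is an edge of a cycle and $e'\neq e$ is an edge with
$r(e')=r(e)$, then $g(s(e'))=0$.
\item[(iii)] If $v\in\suppc g$, every cycle based at $v$ is a power of $\nu_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $d_g\geq0$, one edge at a time. For (ii), note that
$g(s(e))=g(r(e))\geq g(s(e))+g(s(e'))$.

For (iii), let $\lambda$ be a cycle based at $v$, and compare it with $\nu_v$
from the left. By (i), $g$ is positive along $\lambda$, so a first disagreement
would contradict (ii). Thus $\lambda=\nu_v\lambda'$, where $\lambda'$ is either
$v$ or a shorter cycle based at $v$, and we conclude by induction.
\end{proof}

If $v\in\suppc g$ and $\nu_v=\alpha\beta$ with $s(\alpha)=w$, then
$w\in\suppc g$, and (iii) forces the simple cycle $\beta\alpha$ to be $\nu_w$.
So the vertex sets of the cycles $\nu_v$, $v\in\suppc g$, partition $\suppc g$.
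We call them the \emph{cyclic classes} of $g$.

\begin{definition}
A \emph{tag} for $g\in T_1(E)$ is a family $\mu=(\mu_v)_{v\in\suppc g}$ of
Borel probability measures on $\T$ which is constant on each cyclic class. The
set of all such pairs $(g,\mu)$ is denoted by $\mathcal{T}(E)$.
\end{definition}

\begin{remark}\label{convex}
To form convex combinations, one weights the tags. For $v$ on a cycle, put
$\sigma_v=g(v)\mu_v$, understood as $0$ if $g(v)=0$. Then $\mathcal{T}(E)$
becomes the convex set of pairs $(g,\sigma)$ in which $g\in T_1(E)$, each
$\sigma_v$ is a positive measure of mass $g(v)$, and $\sigma$ is constant along
every cycle. We give it the topology of convergence of each $g(v)$ and weak-$*$
convergence of each $\sigma_v$.
\end{remark}

\begin{proposition}\label{data}
For each $\tau\in T(C^*(E))$ there is a unique $(g,\mu)\in\mathcal{T}(E)$ with
\begin{equation}\label{moments}
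\begin{aligned}
\tau(p_v)&=g(v)&&(v\in E^0),\\
\tau(s_{\nu_v}^m)&=g(v)\int_\T z^m\,d\mu_v(z)&&(v\in\suppc g,\ m\geq1).
\end{aligned}
\end{equation}
This pair determines $\tau$: whenever $s(\alpha)=s(\beta)=v$, we have
\begin{equation}\label{formula}
\tau(s_\alpha s_\beta^*)=
\begin{cases}
g(v),&\text{if }\alpha=\beta,\\
g(v)\int_\T z^m\,d\mu_v,&\text{if }v\in\suppc g,\ \alpha=\beta\nu_v^m,\ m\geq1,\\
g(v)\int_\T z^{-m}\,d\mu_v,&\text{if }v\in\suppc g,\ \beta=\alpha\nu_v^m,\ m\geq1,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Put $g(v)=\tau(p_v)$. Since $\tau(s_es_e^*)=\tau(s_e^*s_e)=g(s(e))$, the
relations \eqref{CK} show that $g$ is a graph trace. Evaluating $\tau$ on the
approximate unit gives $\sum_vg(v)=1$.

The closed left ideal $J=\{a:\tau(a^*a)=0\}$ is self-adjoint, hence two-sided,
and $\tau$ vanishes on it by the Cauchy--Schwarz inequality. Let $v\in\suppc g$
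and $u=s_{\nu_v}$. Then $u^*u=p_v$, and $p_v-uu^*$ is a projection of trace
zero, so it belongs to $J$. Thus $u$ becomes a unitary in the corner of
$C^*(E)/J$ cut out by $p_v$. Let $\mu_v$ be its spectral measure in the state
induced by $\tau/g(v)$. This gives \eqref{moments}, and $\mu_v$ is unique
because a probability measure on $\T$ is determined by its moments of positive
order. For the same reason, the equalities
$\tau((s_\alpha s_\beta)^m)=\tau((s_\beta s_\alpha)^m)$, with
$\nu_v=\alpha\beta$, show that $\mu$ is constant on cyclic classes.

Finally, $\tau(s_\alpha s_\beta^*)=\tau(s_\beta^*s_\alpha)$. By
\eqref{product}, this is $0$, $\tau(s_\lambda)$ or
$\overline{\tau(s_\lambda)}$, where $r(\lambda)=s(\lambda)=v$. If $g(v)=0$,
then $s_\lambda\in J$, so $\tau(s_\lambda)=0$. If $g(v)>0$, then $\lambda$ is
$v$ or a power of $\nu_v$, by Lemma~\ref{cycles}(iii). This proves
\eqref{formula}.
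\end{proof}

\section{Tracial states via weighted translations}

All our tracial states will be pulled back from one trace on one algebra.

\begin{notation}
Let $X=[0,1)$, and let $\ell^2(X)$ be the Hilbert space with orthonormal basis
$(\delta_x)_{x\in X}$. Given $t\in\R$ and a bounded Borel function
$f:\R\to\mathbb{C}$ vanishing outside $X\cap(X-t)$, define a bounded operator
on $\ell^2(X)$ by
\[
W(f,t)\delta_x=f(x)\delta_{x+t},
\]
the right-hand side being $0$ if $x+t\notin X$. Then
\[
W(f,t)W(h,t')=W\big(f(\cdot+t')h,\,t+t'\big),\qquad
W(f,t)^*=W\big(\bar f(\cdot-t),\,-t\big),
\]
so the closed span $\mathcal{W}$ of these operators is a unital $C^*$-algebra.
\end{notation}

\begin{lemma}\label{lebesgue}
The formula $\Lambda(a)=\int_0^1\langle\delta_x|a\delta_x\rangle\,dx$ defines a
tracial state on $\mathcal{W}$.
\end{lemma}

\begin{proof}
For $a=W(f,t)$, the integrand is $f$ if $t=0$, and is zero otherwise. For
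general $a\in\mathcal{W}$ it is therefore a uniform limit of bounded Borel
functions. So $\Lambda$ is well defined, and it is clearly positive and unital.
It suffices to check $\Lambda(ab)=\Lambda(ba)$ for $a=W(f,t)$ and $b=W(h,t')$.
Both sides vanish unless $t'=-t$, and in that case
\[
\Lambda(ab)=\int_\R f(x-t)h(x)\,dx=\int_\R h(x+t)f(x)\,dx=\Lambda(ba).\qedhere
\]
\end{proof}

The tags will be realized by the usual quantile construction.

\begin{fact}\label{quantile}
Let $I$ be an interval $[a,a+\ell)$ with $\ell>0$, and let $\kappa$ be a Borel
probability measure on $\T$. Some Borel function $f:I\to\T$ pushes Lebesgue
measure forward to $\ell\kappa$.
\end{fact}

\begin{proof}
After rescaling, $I=[0,1)$. Lift $\kappa$ to $[0,1)$ through
$y\mapsto e^{2\pi iy}$, and let $G$ be the distribution function of the lift.
The nondecreasing function $q(x)=\min\{y\in[0,1]:G(y)\geq x\}$ satisfies
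$q(x)\leq y\Leftrightarrow x\leq G(y)$ for $y\in[0,1]$, so its distribution
function is $G$. Take $f=e^{2\pi iq}$.
\end{proof}

\begin{proposition}\label{existence}
For each $(g,\mu)\in\mathcal{T}(E)$ there is a $*$-homomorphism
$\pi:C^*(E)\to\mathcal{W}$ such that $\tau=\Lambda\circ\pi$ is a tracial state
satisfying \eqref{moments}.
\end{proposition}

\begin{proof}
All intervals below have the form $[a,b)$ and may be empty. Since
$\sum_vg(v)=1$, we can lay intervals $I_v$ of length $g(v)$ end to end in $X$.
Since $d_g(v)\geq0$, we can lay intervals $I_e$ of length $g(s(e))$, for
$e\in r^{-1}(v)$, end to end in $I_v$. When $v$ is regular, these finitely many
intervals fill $I_v$. For each edge $e$, choose $t_e\in\R$ with
$I_{s(e)}+t_e=I_e$.

Select one vertex from each cyclic class. For a selected vertex $v$, let
$f_v:I_v\to\T$ push Lebesgue measure forward to $g(v)\mu_v$, as in
Fact~\ref{quantile}. For any other vertex, let $f_v=1$ on $I_v$. Extend each
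$f_v$ by zero, and set
\[
P_v=W(\one_{I_v},0),\qquad S_e=W(f_{s(e)},t_e).
\]
Then $S_e^*S_e=P_{s(e)}$ and $S_eS_e^*=W(\one_{I_e},0)$. The defining relations
of $C^*(E)$ now say that the $I_v$ are disjoint, that the $I_e$ are disjoint,
that $I_e\subset I_{r(e)}$, and that $I_v=\bigcup_{r(e)=v}I_e$ for regular $v$.
All of this holds by construction, so there is a $*$-homomorphism $\pi$ with
$\pi(p_v)=P_v$ and $\pi(s_e)=S_e$. The functional $\tau=\Lambda\circ\pi$ is
positive and tracial, with $\tau(p_v)=g(v)$. It is a state because
$\sum_vg(v)=1$.

Let $v$ be a selected vertex, and write $\nu_v=e_1\dots e_n$. Among the
vertices $s(e_k)$, only $s(e_n)=v$ is selected. Hence
$\pi(s_{\nu_v})=W(f_v,t)$, where $t=\sum_kt_{e_k}$. Following the intervals
around the cycle gives $I_v+t\subset I_v$. As $I_v$ is bounded and non-empty,
$t=0$. Therefore
\[
\tau(s_{\nu_v}^m)=\int_{I_v}f_v(x)^m\,dx=g(v)\int_\T z^m\,d\mu_v(z)
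\qquad(m\geq1).
\]
So the tag that Proposition~\ref{data} assigns to $\tau$ agrees with $\mu$ at
the selected vertices. Both tags are constant on cyclic classes, so they are
equal.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be any countable directed graph. For each $(g,\mu)\in\mathcal{T}(E)$
there is a unique tracial state $\tau_{(g,\mu)}$ on $C^*(E)$ satisfying
\eqref{moments}. It is given on monomials by \eqref{formula}, and the map
\[
\mathcal{T}(E)\ni(g,\mu)\longmapsto\tau_{(g,\mu)}\in T(C^*(E))
\]
is an affine isomorphism, as well as a homeomorphism for the weak-$*$ topology.
\end{theorem}

\begin{proof}
The assignment $\tau\mapsto(g,\mu)$ is injective by Proposition~\ref{data} and
surjective by Proposition~\ref{existence}. In the coordinates of
Remark~\ref{convex}, formula \eqref{formula} says that the value of
$\tau_{(g,\mu)}$ on a fixed monomial is $0$, a fixed coordinate $g(v)$, or a
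fixed moment of some $\sigma_v$. Every such coordinate and moment occurs. Hence
the map is affine. It is continuous in both directions because the states and
measures involved have norm at most $1$, and the monomials and the powers of
$z$ span dense subspaces of $C^*(E)$ and $C(\T)$.
\end{proof}

\section{Tightenings and gauge invariance}

An \emph{entry} to a cycle is a path $e'_1\dots e'_j$, $j\geq1$, such that
$r(e'_1)=r(e)$ and $e'_1\neq e$ for some edge $e$ of the cycle. A graph is
\emph{tight} if no cycle has an entry. For a tight graph $F$, our
$\mathcal{T}(F)$ is by definition the space $T_1^{\textsc{cct}}(F)$ of
normalized consistent cyclically tagged graph traces in \cite{CN}, and the
trace attached there to $(g,\mu)$ is the one satisfying \eqref{moments}. So for
tight graphs Theorem~\ref{main} is the parametrization of \cite{CN}. General
graphs are treated there by the following device.

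\begin{definition}[\cite{CN}]
Let $C$ be the set of sources of entries to cycles in $E$. Let $H$ be its
\emph{saturation}, obtained by repeatedly adjoining every regular vertex $v$
for which $s(r^{-1}(v))$ is already in the set. The \emph{minimal tightening}
$\Et$ is the subgraph with vertex set $E^0\smallsetminus H$ and edge set
$s^{-1}(E^0\smallsetminus H)$.
\end{definition}

The set $C$ is \emph{hereditary}, meaning that $r(e)\in C$ implies $s(e)\in C$.
Each step of the saturation preserves this property, so $H$ is hereditary.
Hence $\Et$ is indeed a graph, and it is tight because $C\subset H$. By
saturation, a vertex outside $H$ which is regular in $E$ is also regular in
$\Et$. Therefore the generators of $C^*(\Et)$, extended by zero on the deleted
vertices and edges, satisfy the relations of $C^*(E)$. They define a surjection
$\rho:C^*(E)\to C^*(\Et)$.

A vertex may, however, be regular in $\Et$ and singular in $E$. Let $B$ be the
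set of such vertices. Each of them receives infinitely many edges in $E$; they
are the \emph{breaking vertices} of $H$, familiar from the ideal theory of graph
algebras \cite{BHRS,DT}.

\begin{theorem}\label{tight}
Let $E$ be any countable directed graph.
\begin{itemize}
\item[(i)] Restriction to $\Et$ identifies $\mathcal{T}(E)$, and hence
$T(C^*(E))$, with the set of pairs defined like $T_1^{\textsc{cct}}(\Et)$,
except that for $v\in B$ the condition $d_g(v)=0$ is relaxed to $d_g(v)\geq0$.
\item[(ii)] The map
\begin{equation}\label{CNmap}
T_1^{\textsc{cct}}(\Et)\ni(g,\mu)\longmapsto
\tau_{(g,\mu)}\circ\rho\in T(C^*(E))
\end{equation}
is an affine homeomorphism onto the set of tracial states whose graph trace has
zero defect on $B$.
\item[(iii)] The map \eqref{CNmap} is onto $T(C^*(E))$ if and only if every
vertex of $B$ is the source of infinitely many paths in $E$. In particular, it
is an affine isomorphism if $E$ is tight, or if $r^{-1}(v)$ is finite for every
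$v$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A graph trace on $E$ vanishes on $C$, by Lemma~\ref{cycles}(i) and (ii). It
then vanishes on $H$, since its defect is zero at regular vertices. Now let
$g:E^0\to[0,\infty)$ be any function vanishing on $H$. Its defect is zero on
$H$, by heredity. Outside $H$ its defect is the same in $E$ as in $\Et$, and the
vertices regular in $E$ are the vertices regular in $\Et$ that are not in $B$.
This proves the assertion for graph traces. By heredity, a cycle through a
vertex outside $H$ lies in $\Et$, so the tags correspond as well.

(ii) For $(g,\mu)\in T_1^{\textsc{cct}}(\Et)$, the tracial state
$\tau_{(g,\mu)}\circ\rho$ satisfies \eqref{moments} for the tag $\mu$ and the
extension of $g$ by zero. Apply (i) and Theorem~\ref{main}.

(iii) Every graph trace admits a tag. By (ii), it is thus enough to show that a
singular vertex $v$ has $d_g(v)>0$ for some $g\in T_1(E)$ exactly when the set
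$A$ of paths with source $v$ is finite.

Given $g\in T_1(E)$, put $a_n=\sum_{|\alpha|=n}g(s(\alpha))$. Then $a_0=1$ and
\[
a_n=a_{n+1}+\sum_{|\alpha|=n}d_g(s(\alpha)).
\]
Hence $\sum_\alpha d_g(s(\alpha))\leq1$, and $d_g(v)>0$ forces $A$ to be
finite. Conversely, if $A$ is finite, let $g(w)$ be the proportion of paths in
$A$ with range $w$. Sorting the paths of positive length by their leftmost edge
gives $d_g(v)=1/|A|$, and $d_g(w)=0$ for $w\neq v$. Since $v$ is singular,
$g\in T_1(E)$.

In the two special cases listed, $B$ is empty.
\end{proof}

\begin{example}\label{counter}
Let $E$ have three vertices $u,v,w$, with two loops at $u$, infinitely many
edges from $u$ to $v$, and one edge $e$ from $w$ to $v$. Then $C=\{u\}$, and
$H=C$ because $v$ and $w$ are singular. The graph $\Et$ consists of the edge
$e$ and its endpoints, so $T_1^{\textsc{cct}}(\Et)$ is the single point
$g(v)=g(w)=\frac12$. On the other hand, sending $p_v$ to $1$ and every other
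generator to $0$ respects \eqref{CK}. This defines a character of $C^*(E)$
outside the range of \eqref{CNmap}. In fact, by Theorem~\ref{main}, $T(C^*(E))$
is a segment, parametrized by $g(w)\in[0,\frac12]$.

The step of \cite{CN} that fails here is the description of $\ker\rho$ as the
ideal generated by the vertex projections from $H$. The kernel also contains
$p_v-s_es_e^*$, on which our character equals $1$.
\end{example}

The gauge action of $\T$ on $C^*(E)$ is given by
$\gamma_z(s_\alpha s_\beta^*)=z^{|\alpha|-|\beta|}s_\alpha s_\beta^*$. As in
\cite{CN}, a vertex is \emph{essentially left infinite} if it is the source of
infinitely many mutually incomparable paths.

\begin{theorem}[Crytser--Nagy]\label{gauge}
Every tracial state on $C^*(E)$ is gauge invariant if and only if every vertex
lying on a cycle is essentially left infinite.
\end{theorem}

\begin{proof}
Let $\tau=\tau_{(g,\mu)}$. If $\alpha_1,\dots,\alpha_n$ are mutually
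incomparable paths with source $v$, the projections
$s_{\alpha_i}s_{\alpha_i}^*$ are orthogonal and have trace $g(v)$, so
$ng(v)\leq1$. Thus, if every vertex on a cycle is essentially left infinite,
then $\suppc g=\varnothing$, and $\tau$ is gauge invariant by \eqref{formula}.

Conversely, suppose that $v$ lies on a cycle and is not essentially left
infinite. There is exactly one cycle based at $v$ that visits $v$ only at its
two ends. Indeed, $\nu_v$ is one; a second, $\lambda$, would be incomparable
with $\nu_v$, and the paths $\nu_v^n\lambda$ would be mutually incomparable.
Let $A$ be the set of paths with source $v$ that visit $v$ only once, including
$v$ itself. These are mutually incomparable, so $A$ is finite. Let $g(w)$ be
the proportion of paths in $A$ with range $w$. Sorting by the leftmost edge
gives $d_g(w)=0$ for $w\neq v$. At $v$ we have $|A|\,g(v)=1$, while
$|A|\sum_{r(e)=v}g(s(e))$ counts the cycles based at $v$ that visit $v$ only at
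their ends. So $d_g(v)=0$ too, and $g\in T_1(E)$. Let every $\mu_w$ be the point
mass at $1$. Then $\tau_{(g,\mu)}(s_{\nu_v})=1/|A|\neq0$, so $\tau_{(g,\mu)}$
is not gauge invariant.
\end{proof}

\begin{mycomment}
The graph traces obtained above by counting paths are not new. The one attached
to a cycle is taken from the proof of the same theorem in \cite{CN}. The one
attached to a singular vertex corresponds to the invariant measures carried by
finite boundary paths, studied in \cite{Thomsen} and \cite{Chr}.
\end{mycomment}

\end{document}
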